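\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rank}{rank}

\title{Comparison of overcomplete tensor decompositions}
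\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer showed that a comparison of column spaces decides whether two tensors consist of the same, possibly rescaled, terms, provided that two factor matrices have full column rank. We show that for rank-$1$ terms and multilinear rank-$(L,L,1)$ terms one such matrix is enough. One of the two column space conditions is replaced by a weaker condition on a structured matrix of degree $d$. The resulting test is correct for some $d$ if and only if the decomposition is unique over $\C$ and has a finite condition number. For generic $I_1\times I_2\times I_3$ tensors of rank $R\le I_3$ it is correct if $R\le(I_1-\lceil I_1/(d+1)\rceil)(I_2-1)$. This bound is optimal to leading order for each $d$, and it reaches the generic uniqueness bound at $d=I_1-1$. For $I\times\dots\times I$ tensors of even order $N$ we obtain a test of polynomial size, and also a decomposition algorithm, for $R\le(1-\varepsilon)I^{N/2}$. Finally, for arbitrary block terms of bounded size and even order, we find the asymptotically sharp range of comparison by ordinary matrix representations. For rank-$1$ terms and $N=4$ it is $\sqrt{2/3}\,I^2$.
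\end{abstract}

\section{Introduction}

A tensor of order $N\ge3$ can often be written as a short sum of simple terms in essentially one way. Rank-$1$ terms give the canonical polyadic decomposition (CPD). Terms of low multilinear (ML) rank give block term decompositions, of which the decomposition into ML rank-$(L,L,1)$ terms is a standard example \cite{DL08}. Uniqueness persists far into the overcomplete range, where the number of terms exceeds the dimensions of the tensor.

In pattern recognition one often needs to know only whether two data sets share their terms. Domanov and De Lathauwer \cite{DDL} studied the following problem.
\begin{itemize}
\item \emph{Given tensors $\cA$ and $\cB$, decide, without decomposing them, whether $\cB$ is a linear combination of the terms of $\cA$.}
\end{itemize}
Their main result \cite[Theorems 2.1, 4.1 and 4.3]{DDL} concerns the inclusions
\begin{equation}\label{eq:old}
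\col(\bB_{(n^c;n)})\subseteq\col(\bA_{(n^c;n)})
\end{equation}
between mode-$n$ matrix representations. If \eqref{eq:old} holds in at least two modes, then $\cA$ and $\cB$ have decompositions with common factor matrices. Under a diagonalizability assumption the terms differ only by scaling. Conversely, rescaled terms satisfy \eqref{eq:old} if the factor matrices in these modes have full column rank.

The rank assumption is a real restriction. The right-hand side of \eqref{eq:old} has dimension at most $I_n$, so it cannot contain $R>I_n$ independent vectors. Thus the number $R$ of rank-$1$ terms may not exceed the second largest dimension. For an $I\times\dots\times I$ tensor, merging modes gives $R\le I^{\lfloor(N-1)/2\rfloor}$.

The first contribution of this paper is to remove the rank assumption in one of the two modes. We keep \eqref{eq:old} for $n=3$ and replace it for $n=1$ by a weaker inclusion between matrices that depend on a degree $d$. For ML rank-$(L,L,1)$ terms we characterize the decompositions for which this test is correct, with no genericity assumption. For generic terms we prove that it is correct if
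\begin{equation}\label{eq:introbound}
R\le\min\left\{I_3,\ \Bigl(I_1-L\Bigl\lceil\frac{I_1}{L+d}\Bigr\rceil\Bigr)(I_2-L)\right\}.
\end{equation}
For fixed $d$ and $L$ the matrices have polynomial size, and a dimension count shows that the second entry is optimal to leading order. For $d=I_1-L$ this entry is the generic uniqueness bound $(I_1-L)(I_2-L)$. For even order $N$ the test reaches $(1-\varepsilon)I^{N/2}$ terms, where $I^{N/2}$ is the largest possible rank of a matrix representation.

The second contribution concerns ordinary matrix representations of tensors of even order. In the overcomplete range the square ones can still be compared. We determine asymptotically when this comparison is correct, for arbitrary block terms of bounded size. For rank-$1$ terms the threshold is $\sqrt{1-1/m}\,I^{N/2}$, where $m=\frac12\binom N{N/2}$.

Earlier work on comparison includes \cite{VE,DDL}. The solutions of \eqref{eq:old} in all modes form the centroid of $\cA$. Its structure is well understood \cite{Wilson,CFJ}, but it detects only direct sums and their limits. For overcomplete tensors the best guarantees have come from computing the decomposition. If one factor matrix has full column rank, this amounts to finding rank-$1$ matrices in a subspace \cite{DL06,DDL17}. In polynomial time this was proved possible for generic terms with $R\le\frac14(I_1-1)(I_2-1)$ by Johnston, Lovitz and Vijayaraghavan \cite{JLV}, and with $R\le\frac12(I_1-1)(I_2-2)$ by Dastidar, Weicht and Wein \cite{DWW}. The latter is the best previous bound that we know. The range $(1-\varepsilon)I_1I_2$ was reached in \cite{DJL} only for subspaces that contain no rank-$1$ matrix, and the planted case is listed as open in \cite{DWW}. Telen and Vannieuwenhoven \cite{TV} conjectured a formula for the degree needed by a normal form algorithm, which would give this range. For $L=1$ our rank condition is a dual form of their regularity condition, and \eqref{eq:introbound} confirms the conjectured count to leading order. Koszul flattenings \cite{KMW} treat the complementary case in which $R$ slightly exceeds every dimension, up to $(2-\varepsilon)I$ for $I\times I\times I$ tensors.

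Several of our tools are borrowed. Our matrices are Young flattenings \cite{LO,OO}, and their columns are multiples of the support minors of \cite{SM}. The Hilbert series of that system for generic data is studied in \cite{BG}. For $L=1$, top-degree regularity bounds like Lemma~\ref{lem:key} are known (cf.\ \cite{TV}). The moment computation in Lemma~\ref{lem:approx} follows the pattern of \cite{AHH,CC}, and the threshold it produces is Shearer's bound, which is tight for generic quantum local Hamiltonians \cite{HLSZ}. The main new steps are a splitting of the rows into groups, which keeps the degree bounded, and a replication argument, which turns an approximate dimension formula into an exact one.

Section~\ref{sec:def} defines the test. Section~\ref{sec:prelim} collects known facts and three auxiliary results. The main results are in Section~\ref{sec:main}: Theorems~\ref{thm:det} and~\ref{thm:gen} treat the new test, and Theorem~\ref{thm:plain} treats ordinary matrix representations. Section~\ref{sec:ill} illustrates the bounds and derives the decomposition algorithm.

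\section{Basic definitions and problem statement}\label{sec:def}

\subsection{Basic definitions}

\subsubsection*{Matrix representations}
Throughout, $\F$ is $\mathbb R$ or $\C$. For $S\subseteq\{1,\dots,N\}$ put $I_S=\prod_{n\in S}I_n$, with $I_\emptyset=1$. For $\cA\in\F^{I_1\times\dots\times I_N}$, the $I_S\times I_{S^c}$ matrix $\bA_{(S;S^c)}$ has its rows indexed by the modes in $S$ and its columns by the other modes. We write $\circ$ for the outer product and $\bullet_n$ for the mode-$n$ product. A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial in the entries of the factors.

\subsubsection*{ML rank-$(L,L,1)$ terms}
Let $1\le L<\min(I_1,I_2)$. We consider decompositions
\begin{equation}\label{eq:dec}
\cA=\sum_{r=1}^R\bE_r\circ\bc_r,\qquad \bE_r=\bX_r\bY_r,\qquad \rank\bE_r=L,
\end{equation}
where $\bX_r\in\F^{I_1\times L}$, $\bY_r\in\F^{L\times I_2}$ and $\bc_r\in\F^{I_3}$. The case $L=1$ is the CPD. For any third-order tensor we put $\bA(\bz)=\sum_kz_k\cA(:,:,k)$. For \eqref{eq:dec} this is $\sum_r(\bc_r^T\bz)\bE_r$.

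\subsubsection*{Lifted matrix representations}
Let $\bY$ be an $L\times I_2$ matrix of indeterminates. Let $H_d$ be the span of all products of $d$ maximal minors of $\bY$, with $H_0=\F$, and let $\Delta_d=\dim H_d\le\binom{I_2}{L}^d$. For $d\ge1$ consider the polynomials
\begin{equation}\label{eq:gens}
f(\bY)\cdot\left(\text{a maximal minor of }\begin{bmatrix}\bA(\bz)(i,:)\\ \bY\end{bmatrix}\right),\qquad 1\le i\le I_1,
\end{equation}
where $f$ runs through a basis of $H_{d-1}$. They are linear in $\bz$, with coefficients in $H_d$. Their span is denoted by $J_d(\cA)$. The \emph{lifted matrix representation} $\bM_d(\cA)$ has their coefficient vectors as columns. It has $I_3\Delta_d$ rows and $I_1\binom{I_2}{L+1}\Delta_{d-1}$ columns, and it depends linearly on $\cA$.

For $L=1$ the polynomials \eqref{eq:gens} are $f(\mathbf y)\,(a_{ij}(\bz)y_{j'}-a_{ij'}(\bz)y_j)$, with $f$ a monomial of degree $d-1$.

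\subsection{Problem statement}
A tensor $\cB$ \emph{passes the test of degree $d$} if
\begin{align}
\col(\bB_{(1,2;3)})&\subseteq\col(\bA_{(1,2;3)}),\label{eq:C1}\\
\col(\bM_d(\cB))&\subseteq\col(\bM_d(\cA)).\label{eq:C2}
\end{align}
Condition \eqref{eq:C1} is \eqref{eq:old} for $n=3$, and \eqref{eq:C2} means $J_d(\cB)\subseteq J_d(\cA)$. If \eqref{eq:old} holds for $n=1$, then the rows of $\bB(\bz)$ are constant combinations of the rows of $\bA(\bz)$, so \eqref{eq:C2} holds for every $d$. Thus the test assumes less than \cite{DDL} does.

We call the test \emph{exact} for \eqref{eq:dec} if the tensors that pass it are precisely
\begin{equation}\label{eq:B}
\cB=\sum_{r=1}^R\lambda_r\bE_r\circ\bc_r,\qquad\lambda_1,\dots,\lambda_R\in\F.
\end{equation}
The problem is to find out when the test is exact. For the CPD we obtain the following answer.

\begin{theorem}\label{thm:first}
Let $\cA$ be a sum of $R\le I_3$ generic rank-$1$ tensors of size $I_1\times I_2\times I_3$. Then the following statements hold.
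\begin{enumerate}
\item The test of degree $d$ is exact if $R\le(I_1-\lceil I_1/(d+1)\rceil)(I_2-1)$.
\item It is not exact if $R>\frac{\Delta_d}{\Delta_d-1}\cdot\frac d{d+1}I_1(I_2-1)$, where $\Delta_d=\binom{I_2+d-1}d$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is the case $N=3$, $L=1$ of Theorem~\ref{thm:gen} below.
\end{proof}

In use, one checks \eqref{eq:C1} and \eqref{eq:C2} by two rank computations. The number of terms is the rank of $\bA_{(1,2;3)}$. The scalars $\lambda_r$ are the eigenvalues of $\bB_{(1,2;3)}\bA_{(1,2;3)}^\dagger$ on $\col(\bA_{(1,2;3)})$. They may be repeated or zero, so partial sums of terms are recognized as well.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results}\label{sec:known}
Let $G$ be the Grassmannian of $L$-dimensional subspaces of $V=\C^{I_2}$. Let $\cQ$ be its quotient bundle, and let $\mathbb S_\mu$ denote a Schur functor.

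\smallskip\noindent
\textbf{(K1) Bott's theorem} \cite[Chapter 4]{Weyman}. Let $\mu$ be a partition with at most $I_2-L$ parts, and let $d\ge0$. If $\mu_1\le d$, then $(\mathbb S_\mu\cQ^*)(d)$ has no higher cohomology, and its sections form the irreducible $GL(V)$-module $\mathbb S_{(d^L,\mu)}V^*$. If $d<\mu_1\le d+L$, then all its cohomology vanishes, because the sequence $d-1,\dots,d-L,\mu_1-L-1$ has a repeated entry.

By irreducibility, $H^0(\cO_G(d))=H_d$. For the same reason $H^0(\cQ^*(d))$ is spanned by the expressions \eqref{eq:gens}, regarded as linear forms in the top row. The hook content formula gives
\begin{equation}\label{eq:hook}
\dim H^0(\cQ^*(d))=\frac{d(I_2-L)}{L+d}\,\Delta_d .
\end{equation}

\noindent
\textbf{(K2) General position theorem} (\cite[Chapter III, \S1]{ACGH}, with Bertini's theorem). Consider an irreducible nondegenerate complex projective variety of positive dimension and of codimension $e\ge1$. A general $\PP^e$ meets it transversally in at least $e+1$ smooth points, and any $e+1$ of the intersection points are linearly independent.

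\smallskip\noindent
\textbf{(K3) Noncrossing permutations} \cite[Lecture 23]{NS}. Let $\gamma$ be the increasing cycle on an ordered set of size $k$, and let $\#$ count cycles. Every permutation $\sigma$ satisfies $\#\sigma+\#(\gamma\sigma^{-1})\le k+1$. Equality holds if and only if the cycles of $\sigma$ are increasing and form a noncrossing partition.

\smallskip\noindent
\textbf{(K4) Free probability} \cite{NS,VDN}. The free Poisson law of rate $a\in[0,1)$ has moments $\sum_\pi a^{|\pi|}$, summed over noncrossing partitions. It has mass $1-a$ at $0$, and the rest of its support lies in $[(1-\sqrt a)^2,4]$. Families are free if and only if their mixed free cumulants vanish. Free projections $p,q$ in a tracial von Neumann algebra satisfy $\tau(p\wedge q)=\max(0,\tau(p)+\tau(q)-1)$.

\subsection{Auxiliary results about lifted matrix representations}
For an $L\times I_2$ matrix $\bY_0$ of rank $L$, let $H_d(\bY_0)$ be the hyperplane of those $f\in H_d$ that vanish at $\bY_0$.

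\begin{lemma}\label{lem:one}
Let $d\ge1$, and let $\bE$ be a matrix with $\row(\bE)=\row(\bY_0)$. Then
\[
J_d(\bE\circ\bc)=(\bc^T\bz)H_d(\bY_0),\qquad H_d(\bY_0)=H_{d-1}H_1(\bY_0).
\]
If $\bY_1$ has rank $L$ and a different row space, then some $f\in H_d(\bY_0)$ has $f(\bY_1)\ne0$.
\end{lemma}
\begin{proof}
After a change of basis we may assume $\bY_0=[\mathbf I_L\ \mathbf O]$. By linearity we may replace the rows of $\bE$ by the unit vectors $\mathbf e_1^T,\dots,\mathbf e_L^T$. The nonzero maximal minors of $\bY$ bordered by $\mathbf e_j^T$ are, up to sign, the maximal minors of $\bY$ that omit column $j$. As $j$ runs from $1$ to $L$ we obtain all maximal minors of $\bY$ except the leading one, $p$. All products of $d$ minors other than $p^d$ vanish at $\bY_0$, so they span $H_d(\bY_0)$. This proves both identities. Finally, some minor $p'\ne p$ is nonzero at $\bY_1$, and we take $f=(p')^d$.
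\end{proof}

Let $U\subseteq\C^{I_1\times I_2}$ be a nonzero subspace. Define $J_d(U)\subseteq U^*\otimes H_d$ by \eqref{eq:gens}, with $\bA(\bz)$ replaced by a variable element $\bF$ of $U$. Reducing the rows of $\bF$ modulo $\Lambda\in G$ gives a section of $\cO(1)\boxtimes\cQ^{\oplus I_1}$ on $\PP(U)\times G$. Let $Z(U)$ be its zero scheme. Its points are the pairs $([\bF],\Lambda)$ with $\row(\bF)\subseteq\Lambda$.

\begin{lemma}\label{lem:key}
Let $I_1=L+d$ with $d\ge1$. If $Z(U)$ is finite, then the codimension of $J_d(U)$ in $U^*\otimes H_d$ equals the length of $Z(U)$.
\end{lemma}
\begin{proof}
The matrices of rank at most $L$ form a variety of codimension $e=d(I_2-L)$. Since $Z(U)$ is finite, $\dim U\le e+1$.

\emph{Step 1: enlarging $U$.} The pairs $(\bF,\Lambda)$ with $\row(\bF)\subseteq\Lambda$ form a variety of dimension $I_1I_2-e$. If $\dim U\le e$, this is at most the dimension of $\C^{I_1\times I_2}/U$. The map $(\bF,\Lambda)\mapsto\bF+U$ then has a finite or empty fiber over a general point $\bF_0+U$, so $Z(U+\C\bF_0)$ is finite. Repeating this, we find $U'\supseteq U$ of dimension $e+1$ such that $Z'=Z(U')$ is finite.

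\emph{Step 2: the Koszul complex.} We have $\dim(\PP(U')\times G)=I_1(I_2-L)$, which is the rank of the bundle. Hence the Koszul complex of the section resolves $\cO_{Z'}$. Twist it by $\cO(t)\boxtimes\cO_G(d)$ with $t\in\{0,1\}$. Its $j$th term becomes
\[
\cO_{\PP^e}(t-j)\boxtimes\Bigl(\textstyle\bigwedge^j(\C^{I_1}\otimes\cQ^*)\Bigr)(d).
\]
For $t<j\le e$ the first factor has no cohomology. For $j>e$, Cauchy's formula writes the second factor as a sum of bundles $(\mathbb S_\mu\cQ^*)(d)$. Here $|\mu|=j$, $\mu_1\le I_1=L+d$, and $\mu$ has at most $I_2-L$ parts. Since $|\mu|>d(I_2-L)$, we have $\mu_1>d$. By (K1) these bundles have no cohomology.

Only the terms with $j\le t$ remain, and they have no higher cohomology. Taking sections for $t=0$ and $t=1$ gives
\begin{equation}\label{eq:iso}
H_d\cong H^0(\cO_{Z'}(0,d)),\qquad (U'^*\otimes H_d)/J_d(U')\cong H^0(\cO_{Z'}(1,d)).
\end{equation}
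In the second isomorphism we used the description of $H^0(\cQ^*(d))$ from Section~\ref{sec:known}.

\emph{Step 3: restricting to $U$.} The scheme $Z(U)$ is cut out of the finite scheme $Z'$ by the linear forms in $U^\perp\subseteq U'^*$. By \eqref{eq:iso},
\[
\frac{U^*\otimes H_d}{J_d(U)}=\frac{U'^*\otimes H_d}{J_d(U')+U^\perp\otimes H_d}
\cong\frac{H^0(\cO_{Z'}(1,d))}{U^\perp\cdot H^0(\cO_{Z'}(0,d))}=H^0(\cO_{Z(U)}(1,d)).\qedhere
\]
\end{proof}

\subsection{An auxiliary result about sums of many block terms}\label{sec:block}
This subsection is used only in Section~\ref{sec:plain}. Let $N=2h\ge4$, let all dimensions equal $I$, and consider
\begin{equation}\label{eq:btd}
\cA=\sum_{r=1}^R\cA_r,\qquad\cA_r=\cD_r\bullet_1\bX_r^{(1)}\cdots\bullet_N\bX_r^{(N)},\qquad
0\ne\cD_r\in\F^{\ell\times\dots\times\ell},\quad\bX_r^{(n)}\in\F^{I\times\ell}.
\end{equation}
The cores $\cD_r$ are arbitrary and fixed, and genericity refers to the matrices $\bX_r^{(n)}$. Padding the cores with zeros covers all ML ranks with entries at most $\ell$.

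Let $\Sigma$ be the family of $h$-element subsets of $\{1,\dots,N\}$. It consists of $m=\frac12\binom Nh$ complementary pairs. For $S\in\Sigma$ let $\rho_{r,S}$ be the rank of $(\mathbf D_r)_{(S;S^c)}$, and put
\[
\alpha_S=\alpha_{S^c}=I^{-h}\sum_r\rho_{r,S},\qquad U_{r,S}=\col\bigl((\bA_r)_{(S;S^c)}\bigr),\qquad U_S=\sum_rU_{r,S}.
\]
Since $1\le\rho_{r,S}\le\ell^h$, we have $R\le\alpha_SI^h$. Placing each factor in its own modes, we define
\[
\widetilde K=\bigcap_{S\in\Sigma}U_S\otimes\F^{I_{S^c}}=\bigcap_{S\in\Sigma}U_S\otimes U_{S^c}.
\]

\begin{lemma}\label{lem:approx}
Fix $N$ and $\ell$. Consider a sequence of decompositions \eqref{eq:btd} with generic factor matrices, $I\to\infty$, and $\alpha_S\to a_S<1$ for all $S\in\Sigma$. Then the following statements hold.
\begin{enumerate}
\item $\dim U_S=(a_S+o(1))I^h$.
\item If $\frac12\sum_{S\in\Sigma}(1-a_S^2)\ge1$, then $\dim\widetilde K=o(I^N)$.
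\end{enumerate}
\end{lemma}
\begin{proof}
Generic dimensions are the same over $\mathbb R$ and $\C$. They are attained almost surely when the entries of all $\bX_r^{(n)}$ are independent complex Gaussians of variance $1/I$, so we use this model. Let $\Pi_{r,S}$ be the orthogonal projector onto $\col((\mathbf D_r)_{(S;S^c)})$, and let $\bX_{r,S}=\bigotimes_{n\in S}\bX_r^{(n)}$. The matrix
\[
\bW_S=\Bigl(\sum_r\bX_{r,S}\Pi_{r,S}\bX_{r,S}^H\Bigr)\otimes\mathbf I_{I_{S^c}}
\]
is positive semidefinite with range $U_S\otimes\C^{I_{S^c}}$. Let $\bP_S$ be the orthogonal projector onto this range, and put $\varphi(\cdot)=I^{-N}\,\mathbb E\operatorname{Tr}(\cdot)$.

\emph{Step 1: moments.} Fix $S_1,\dots,S_k\in\Sigma$. Call a partition $\pi$ of $\{1,\dots,k\}$ \emph{admissible} if $S_j$ has a constant value $S_b$ on each block $b$, and two blocks cross only when their values are complementary. We claim that
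\begin{equation}\label{eq:mom}
\varphi(\bW_{S_1}\cdots\bW_{S_k})\longrightarrow\sum_{\pi\text{ admissible}}\ \prod_{b\in\pi}a_{S_b}.
\end{equation}
Let $\Omega_n=\{j:n\in S_j\}$, and let $\gamma_n$ be the increasing cycle on $\Omega_n$. Expand the $j$th factor as a sum over $r_j$. Wick's formula gives a sum over permutations $\sigma_n$ of $\Omega_n$, one for each mode. The permutation $\sigma_n$ pairs the conjugated factor matrix at position $j$ with the unconjugated one at position $\sigma_n(j)$.

Summing over the indices of size $I$ in mode $n$ gives, by (K3), the factor
\begin{equation}\label{eq:genus}
I^{\#(\gamma_n\sigma_n^{-1})-|\Omega_n|-1}\le I^{-\#\sigma_n}.
\end{equation}
The factor is $1$ if $\Omega_n$ is empty. Let $\pi$ be the partition into orbits of the group generated by all $\sigma_n$. The index $r_j$ must be constant on each block of $\pi$. Each block therefore contributes a sum over $r$ of a bounded contraction of the matrices $\Pi_{r,S_j}$, and this sum is $O(R)=O(I^h)$. Moreover,
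\begin{equation}\label{eq:count}
\sum_n\#\sigma_n\ge\sum_{b\in\pi}\Bigl|\bigcup_{j\in b}S_j\Bigr|\ge h|\pi|.
\end{equation}
So a term is $O(1/I)$ unless equality holds throughout \eqref{eq:genus} and \eqref{eq:count}.

Equality in \eqref{eq:count} means that $S_j$ is constant on each block $b$, and that $b$ is a single cycle of $\sigma_n$ for every $n\in S_b$. Equality in \eqref{eq:genus} then means that these cycles are increasing, and that blocks with intersecting values do not cross. Hence the surviving terms correspond one to one to admissible partitions. In such a term the block $b$ contributes $I^{-h}\sum_r\operatorname{Tr}\Pi_{r,S_b}^{|b|}=\alpha_{S_b}$. This proves \eqref{eq:mom}.

\emph{Step 2: the limit.} In a tracial von Neumann algebra choose elements $w_S$, $S\in\Sigma$, as follows. Each $w_S$ is free Poisson of rate $a_S$. The elements $w_S$ and $w_{S^c}$ commute and are independent. The $m$ pairs $\{w_S,w_{S^c}\}$ are free. We claim that the limit in \eqref{eq:mom} is $\tau(w_{S_1}\cdots w_{S_k})$.

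For words in a single pair this follows from (K4). In general, group the blocks of an admissible partition into the connected components of their crossing graph. The unions of the components form a noncrossing partition, and admissibility is a condition on each component separately. By the moment--cumulant formula, the free cumulants of the limit are therefore the sums over \emph{connected} admissible partitions. Such a partition involves only one pair $\{S,S^c\}$. So the mixed cumulants vanish, and the claim follows from (K4).

\emph{Step 3: projectors.} Let $p_S$ be the support projection of $w_S$, so that $\tau(p_S)=a_S$. Choose a continuous $g:[0,\infty)\to[0,1]$ with $g(0)=0$ and $g(x)=1$ for $x\ge\min_S(1-\sqrt{a_S})^2$. Then $g(w_S)=p_S$. The limit law has compact support, so convergence of moments gives $\varphi(g(\bW_S))\to a_S$. Also $0\le g(\bW_S)\le\bP_S$ and $\varphi(\bP_S)\le\alpha_S$. Hence $\varphi(\bP_S)\to a_S$, which is statement 1.

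The same inequalities show that $\|\bP_S-g(\bW_S)\|_k\to0$ for every $k$, where $\|\mathbf Z\|_k^k=\varphi(|\mathbf Z|^k)$. Let $u$ be a polynomial with $|u-g|\le\eta$ on $[0,4]$. Convergence of all moments gives $\limsup\|g(\bW_S)-u(\bW_S)\|_k\le\eta$. Apply Step 2 to $u(\bW_{S_1})\cdots u(\bW_{S_k})$, use H\"older's inequality, and let $\eta\to0$. We obtain
\[
\varphi(\bP_{S_1}\cdots\bP_{S_k})\longrightarrow\tau(p_{S_1}\cdots p_{S_k}).
\]

\emph{Step 4: the intersection.} The matrix $\frac1{2m}\sum_S\bP_S$ is positive semidefinite and acts as the identity on $\widetilde K$. So for every $k$,
\[
\limsup I^{-N}\dim\widetilde K\le\tau\Bigl(\Bigl(\frac1{2m}\sum_Sp_S\Bigr)^k\Bigr).
\]
As $k\to\infty$ the right-hand side decreases to $\tau(\bigwedge_Sp_S)$. The $m$ projections $p_Sp_{S^c}$ are free and have traces $a_S^2$. Repeated use of (K4) gives
\[
\tau\Bigl(\bigwedge_Sp_S\Bigr)=\max\Bigl(0,\,1-\tfrac12\sum_S(1-a_S^2)\Bigr),
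\]
which proves statement 2.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Comparison when one factor matrix has full column rank}
We first treat third-order tensors, with no genericity assumption. For the decomposition \eqref{eq:dec}, let $U$ be the complex span of $\bE_1,\dots,\bE_R$. Let
\[
\Theta_r=\{\dot\bX\bY_r+\bX_r\dot\bY:\ \dot\bX\in\C^{I_1\times L},\ \dot\bY\in\C^{L\times I_2}\}
\]
be the tangent space at $\bE_r$ to the matrices of rank $L$. Consider two conditions.
\begin{itemize}
\item[(U1)] Every matrix of rank at most $L$ in $U$ is a multiple of some $\bE_r$.
\item[(U2)] $U\cap\Theta_r=\C\bE_r$ for every $r$.
\end{itemize}

\begin{theorem}\label{thm:det}
Let $\cA$ be given by \eqref{eq:dec}. Assume that $\bc_1,\dots,\bc_R$ are linearly independent, and that $\bE_1,\dots,\bE_R$ are linearly independent. Then the following statements hold.
\begin{enumerate}
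\item The test of degree $d$ is exact if and only if the spaces $\row(\bE_r)$ are pairwise distinct and
\begin{equation}\label{eq:rank}
\rank\bM_d(\cA)=R(\Delta_d-1).
\end{equation}
\item If the test of degree $d$ is exact, then so is the test of degree $d+1$.
\item If \textup{(U1)} and \textup{(U2)} hold, then the test of degree $I_1-L$ is exact.
\item If the test of some degree is exact, then \textup{(U1)} and \textup{(U2)} hold.
\item If $[\bX_1\ \dots\ \bX_R]$ has full column rank and the spaces $\row(\bE_r)$ are pairwise distinct, then the test of degree $1$ is exact.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Lemma~\ref{lem:one} and the independence of the $\bc_r$,
\begin{equation}\label{eq:incl}
J_d(\cA)\subseteq\bigoplus_{r=1}^R(\bc_r^T\bz)H_d(\bY_r),
\end{equation}
and \eqref{eq:rank} says that equality holds.

Suppose that the test is exact. Every term passes it, so equality holds in \eqref{eq:incl}. If $\row(\bE_r)=\row(\bE_s)$ with $r\ne s$, then $\bE_s\circ\bc_r$ passes as well. This tensor is not of the form \eqref{eq:B}, so the row spaces are distinct.

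Conversely, suppose that the row spaces are distinct and that equality holds in \eqref{eq:incl}. The columns of $\bA_{(1,2;3)}$ span the same space as the vectorized $\bE_r$. Hence all tensors \eqref{eq:B} pass the test.

Let $\bY_0$ have rank $L$. For any tensor $\cB$, the space $J_d(\cB)$ vanishes at $(\bz_0,\bY_0)$ if and only if $\row(\bB(\bz_0))\subseteq\row(\bY_0)$. Applying this to $\cA$ and using the last part of Lemma~\ref{lem:one}, we get
\begin{equation}\label{eq:star}
\row(\bA(\bz_0))\subseteq\row(\bY_0)\quad\Longrightarrow\quad\bc_s^T\bz_0=0\ \text{ whenever }\row(\bY_s)\ne\row(\bY_0).
\end{equation}
Now let $\cB$ pass the test. If $\bc_r^T\bz_0=0$ for all $r$, then $J_d(\cB)\subseteq J_d(\cA)$ vanishes at $(\bz_0,\bY_0)$ for every $\bY_0$. Since $L<I_2$, this forces $\bB(\bz_0)=\mathbf O$. Choose $\bz_1,\dots,\bz_R$ with $\bc_s^T\bz_r=\delta_{rs}$. It follows that $\cB=\sum_r\bB(\bz_r)\circ\bc_r$.

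The space $J_d(\cA)$ vanishes at $(\bz_r,\bY_r)$, so $\row(\bB(\bz_r))\subseteq\row(\bY_r)$. By \eqref{eq:C1}, $\bB(\bz_r)=\bA(\bz_0)$ for some $\bz_0$. By \eqref{eq:star} this matrix is a multiple of $\bE_r$. Thus $\cB$ has the form \eqref{eq:B}.

2. We have $J_{d+1}(\cA)=H_1J_d(\cA)$, and Lemma~\ref{lem:one} gives $H_{d+1}(\bY_r)=H_1H_d(\bY_r)$. So equality in \eqref{eq:incl} passes from $d$ to $d+1$.

3. The criterion in statement 1 does not depend on the field, so in 3 and 4 we may work over $\C$. If $\row(\bE_r)=\row(\bE_s)$ with $r\ne s$, then $\bE_r+\bE_s$ violates (U1). So the row spaces are distinct.

By (U1), the points of $Z(U)$ are the $R$ pairs $([\bE_r],\row(\bY_r))$. A tangent vector to $Z(U)$ at such a point consists of $\dot\bF\in U$ modulo $\bE_r$ and of $\dot\bY$, with rows taken modulo $\row(\bY_r)$, such that the rows of $\dot\bF-\bX_r\dot\bY$ lie in $\row(\bY_r)$. Then $\dot\bF\in\Theta_r$, so $\dot\bF\in\C\bE_r$ by (U2). Since $\bX_r$ has full column rank, the rows of $\dot\bY$ lie in $\row(\bY_r)$. Hence the tangent space is zero, and $Z(U)$ has length $R$.

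The forms $\bc_r^T\bz$ may be identified with the basis of $U^*$ dual to the $\bE_r$. This identifies $J_d(\cA)$ with $J_d(U)$. For $d=I_1-L$, Lemma~\ref{lem:key} gives $\dim J_d(\cA)=R\Delta_d-R$, which is \eqref{eq:rank}.

4. Condition (U1) follows from \eqref{eq:star}, because the row spaces are distinct. For (U2), let $\sum_s\theta_s\bE_s=\dot\bX\bY_r+\bX_r\dot\bY$. Put $\bz(t)=\bz_r+t\sum_s\theta_s\bz_s$ and $\bY(t)=\bY_r+t\dot\bY$. Then $\bA(\bz(t))\equiv(\bX_r+t\dot\bX)\bY(t)$ modulo $t^2$. So every element of $J_d(\cA)$ vanishes at $(\bz(t),\bY(t))$ modulo $t^2$.

For $s\ne r$ choose $f\in H_d(\bY_s)$ with $f(\bY_r)\ne0$. The polynomial $(\bc_s^T\bz)f(\bY)$ lies in $J_d(\cA)$, and its value modulo $t^2$ is $t\theta_sf(\bY_r)$. Hence $\theta_s=0$.

5. A change of basis in mode 1 does not alter $J_1(\cA)$. After such a change the matrices $\bE_r$ occupy disjoint sets of rows. Then $J_1(\cA)=\sum_rJ_1(\bE_r\circ\bc_r)$, which is equality in \eqref{eq:incl}.
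\end{proof}

Under the assumptions of Theorem~\ref{thm:det}, the complex decompositions of $\cA$ into $R$ terms correspond to the bases of $U$ that consist of matrices of rank at most $L$. So (U1) says that the decomposition is unique over $\C$. Condition (U2) says that the tangent spaces $\Theta_r\circ\bc_r+\bE_r\circ\C^{I_3}$ of the terms form a direct sum, as one sees by evaluating a linear dependence at $\bz_r$. This is finiteness of the condition number of the decomposition \cite{BV}. Statement 5 shows that the setting of \cite{DDL} is already covered in degree $1$.

We now turn to tensors of order $N\ge3$ and ask which degree is needed. Let
\begin{equation}\label{eq:decN}
\cA=\sum_{r=1}^R\bE_r\circ\mathbf x_r^{(3)}\circ\dots\circ\mathbf x_r^{(N)},\qquad\bE_r=\bX_r\bY_r,\qquad\rank\bE_r=L.
\end{equation}
Split $\{3,\dots,N\}$ into disjoint sets $T$ and $S\ne\emptyset$. Merge the modes in $T$ with mode 1, and merge the modes in $S$. This gives an $I_TI_1\times I_2\times I_S$ tensor of the form \eqref{eq:dec}, with matrices and vectors
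\[
\widehat\bE_r=\Bigl(\bigotimes_{n\in T}\mathbf x_r^{(n)}\Bigr)\otimes\bE_r,\qquad\bc_r=\bigotimes_{n\in S}\mathbf x_r^{(n)}.
\]
The test is applied to $\cA$ and $\cB$ reshaped in this way.

\begin{theorem}\label{thm:gen}
Let $\cA$ be given by \eqref{eq:decN} with generic factors, and let $R\le I_S$ and $d\ge1$. Put
\[
R_d=\frac d{L+d}\,I_TI_1(I_2-L).
\]
Then the following statements hold.
\begin{enumerate}
\item The test of degree $d$ is exact if
\begin{equation}\label{eq:bound}
R\le I_T\Bigl(I_1-L\Bigl\lceil\frac{I_1}{L+d}\Bigr\rceil\Bigr)(I_2-L).
\end{equation}
\item The test of degree $d$ is not exact if $R>R_d\,\Delta_d/(\Delta_d-1)$.
\item If $L+d$ divides $I_1$ and $\Delta_d>R_d+1$, then the test of degree $d$ is exact if and only if $R\le R_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The spaces $\row(\widehat\bE_r)=\row(\bY_r)$ are generically distinct. Independence of the $\bc_r$, independence of the $\widehat\bE_r$, and the inequality $\rank\bM_d(\cA)\ge R(\Delta_d-1)$ each say that some minor is nonzero. By Theorem~\ref{thm:det} and \eqref{eq:incl}, it suffices to find one complex choice of factors with these three properties.

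\emph{One group of rows.} Consider matrices with $k$ rows, where $L<k\le L+d$, and put $e=(k-L)(I_2-L)$. Apply (K2) to the variety of $k\times I_2$ matrices of rank at most $L$. We obtain a subspace $U'$ of dimension $e+1$. It meets this variety transversally in at least $e+1$ projective points of rank $L$, and any $e+1$ of the intersection points are independent.

Choose at most $e$ of these points. Their span contains no other intersection point, so (U1) holds. Transversality gives (U2). Take any independent vectors $\bc_r$ for the chosen matrices. By statements 3, 2 and 1 of Theorem~\ref{thm:det}, equality holds in \eqref{eq:incl} in degree $k-L$, and hence in degree $d$.

\emph{All rows.} Partition $\{1,\dots,I_1\}$ into $q=\lceil I_1/(L+d)\rceil$ groups of sizes $k_1,\dots,k_q\le L+d$. Do this for each of the $I_T$ values of the indices in $T$. If the $\mathbf x_r^{(n)}$, $n\in T$, are suitable unit vectors, then $\widehat\bE_r$ can be any rank-$L$ matrix supported on the rows of one group.

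A group of size $k_i>L$ accommodates up to $(k_i-L)(I_2-L)$ terms as above. Together the groups accommodate at least $I_T(I_1-qL)(I_2-L)$ terms, which is the bound \eqref{eq:bound}. Distribute the $R$ terms among the groups. Since $R\le I_S$, we can make the $\bc_r$ distinct unit vectors.

Both families $\widehat\bE_r$ and $\bc_r$ are then independent. Each polynomial \eqref{eq:gens} uses a single row, so it involves the terms of a single group. Hence $J_d(\cA)$ is the sum of the corresponding spaces of the groups, and equality holds in \eqref{eq:incl}.

2. The $\bc_r$ are generically independent. If the test is exact, then each term passes it, and \eqref{eq:rank} holds. On the other hand, each of the $I_TI_1$ rows of $\bA(\bz)$ contributes at most $\dim H^0(\cQ^*(d))$ to $\dim J_d(\cA)$. By \eqref{eq:hook}, $R(\Delta_d-1)\le R_d\Delta_d$.

3. Here the right-hand side of \eqref{eq:bound} is the integer $R_d$. Since $(R_d+1)(\Delta_d-1)>R_d\Delta_d$, statement 2 applies to every larger $R$.
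\end{proof}

For $N=3$ and $d=I_1-L$, the bound \eqref{eq:bound} is $(I_1-L)(I_2-L)$. This is the range of generic uniqueness over $\C$, up to at most one term. Indeed, a space of dimension $(I_1-L)(I_2-L)+2$ contains infinitely many nonproportional matrices of rank at most $L$.

For an $I\times\dots\times I$ tensor of order $N=2h$, take $|S|=h$. For fixed $d$ and $L$, the bounds in statements 1 and 2 are then both $(\frac d{L+d}+o(1))I^h$.

\subsection{The range of ordinary matrix representations}\label{sec:plain}
We return to the block terms and the notation of Section~\ref{sec:block}. For a tensor $\cA$ of order $N=2h$ put
\[
K(\cA)=\{\cB:\ \col(\bB_{(S;S^c)})\subseteq\col(\bA_{(S;S^c)})\text{ for all }S\in\Sigma\}.
\]
The other subsets $S$ are of no use for $R$ generic rank-$1$ terms with $I^{h-1}<R\le I^h$. The inclusion holds for every $\cB$ if $|S|<h$, and it fails for some term of $\cA$ if $|S|>h$. Define
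\[
\beta=\frac12\sum_{S\in\Sigma}(1-\alpha_S^2).
\]

\begin{theorem}\label{thm:plain}
Fix an even $N\ge4$, an integer $\ell\ge1$ and $\varepsilon\in(0,1)$, and let $I$ be sufficiently large in terms of these. Let $\cA$ be given by \eqref{eq:btd} with arbitrary cores and generic factor matrices. Assume that $\alpha_S\le1-\varepsilon$ for all $S\in\Sigma$. Then the following statements hold.
\begin{enumerate}
\item If $\beta\ge1+\varepsilon$, then $\cB\in K(\cA)$ if and only if
\begin{equation}\label{eq:Bblock}
\cB=\sum_{r=1}^R\cD_r'\bullet_1\bX_r^{(1)}\cdots\bullet_N\bX_r^{(N)}
\end{equation}
with $\cD_r'\in K(\cD_r)$ for all $r$.
\item If $\beta\le1-\varepsilon$, then $K(\cA)$ contains tensors that are not of the form \eqref{eq:Bblock} for any cores $\cD'_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\delta=\varepsilon/(4m\ell^h)$ and $t=\lfloor\delta I^h\rfloor$. A \emph{copy} of a term is a new term with the same core and with new generic factor matrices. The properties considered below are constructible conditions on the factor matrices, so each of them either holds generically or fails generically.

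We first show that, for large $I$,
\begin{equation}\label{eq:direct}
\max_S\alpha_S\le1-\varepsilon/2\quad\Longrightarrow\quad U_S=\bigoplus_rU_{r,S}\ \text{ for all }S\in\Sigma.
\end{equation}
Suppose that this fails for arbitrarily large $I$. In each counterexample there are $S$ and $r$ such that $U_{r,S}$ generically meets $\sum_{s\ne r}U_{s,S}$ nontrivially. Append $t$ copies of term $r$. Each copy also meets that sum, so it raises $\dim U_S$ by at most $\rho_{r,S}-1$. The enlarged decomposition, with parameters $\alpha'_S$, thus has $\dim U_S\le\alpha_S'I^h-t$, and all its parameters are at most $1-\varepsilon/4$. Pass to a subsequence on which $S$ is fixed and the parameters converge. This contradicts statement 1 of Lemma~\ref{lem:approx}.

By \eqref{eq:direct}, applied to $S$ and $S^c$, we have $\col(\bA_{(S;S^c)})=U_S$. Hence $K(\cA)=\widetilde K$. In particular $K(\cA)$ contains every $K(\cA_r)$.

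1. For each $S\in\Sigma$, a tensor $\cB\in\widetilde K$ has a unique expansion
\[
\cB=\sum_{r,s}\cB^S_{rs},\qquad\cB^S_{rs}\in U_{r,S}\otimes U_{s,S^c}.
\]
We claim that for large $I$ all components with $r\ne s$ vanish. Suppose not. Then for arbitrarily large $I$ there are $S$ and $r\ne s$ such that, generically, some $\cB\in\widetilde K$ has $\cB^S_{rs}\ne0$.

Append copies $r_1,\dots,r_t$ of term $r$ and copies $s_1,\dots,s_t$ of term $s$. Each parameter $\alpha_S$ grows by at most $2\delta\ell^h$. So the enlarged decomposition has all parameters at most $1-\varepsilon/2$, and it has $\beta'\ge\beta-4m\delta\ell^h\ge1$. In particular \eqref{eq:direct} holds for it.

For each pair $(i,j)$, consider the original decomposition with $r$ replaced by $r_i$ and $s$ replaced by $s_j$. It is again generic and has the same cores. So it yields a tensor $\cB^{ij}$ in the enlarged space $\widetilde K$ whose $(r_i,s_j)$ component is nonzero. All other components $(r_{i'},s_{j'})$ of $\cB^{ij}$ are zero, since those pairs of terms are not used. The $t^2$ tensors $\cB^{ij}$ are therefore linearly independent. Thus the enlarged space has dimension at least $(\delta^2-o(1))I^N$. Along a subsequence with convergent parameters, this contradicts statement 2 of Lemma~\ref{lem:approx}. The claim follows.

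Hence $\cB=\sum_r\cB^S_{rr}$ for every $S$, with $\cB^S_{rr}\in\bigotimes_n\col(\bX_r^{(n)})$. These $R$ spaces generically form a direct sum. Indeed, for large $I$ we have $R\le I^h\le\lfloor I/\ell\rfloor^N$, so they can be placed on disjoint boxes of coordinates. It follows that $\cB^S_{rr}$ does not depend on $S$. It therefore lies in $\bigcap_SU_{r,S}\otimes U_{r,S^c}=K(\cA_r)$. Since the $\bX_r^{(n)}$ have full column rank, this is \eqref{eq:Bblock} with $\cD_r'\in K(\cD_r)$. The converse was shown above.

2. The space $K(\cA)$ is the intersection of $m$ subspaces $U_S\otimes U_{S^c}$ of codimensions $(1-\alpha_S^2)I^N$. So its dimension is at least $(1-\beta)I^N\ge\varepsilon I^N$. The tensors \eqref{eq:Bblock} form a space of dimension at most $R\ell^N\le\ell^NI^h$, which is smaller for large $I$.
\end{proof}

If some square matrix representation of $\cD_r$ has rank $1$, then $K(\cD_r)=\F\cD_r$. This is the case for rank-$1$ terms and for the terms in \eqref{eq:decN}. Statement 1 then says that $\cB$ is a linear combination of the terms of $\cA$. For rank-$1$ terms we have $\beta=m(1-R^2/I^N)$. So the threshold is $R\sim\sqrt{1-1/m}\,I^{N/2}$, compared with $I^{N/2-1}$ in \cite{DDL}.

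\section{Illustration: fourth-order tensors}\label{sec:ill}

\subsection{The bounds in an example}
Consider a sum of $R$ generic rank-$1$ tensors of size $30\times30\times30\times30$. The test of \cite{DDL} applies for $R\le30$. The bound $\frac12(I_1-1)(I_2-2)$ of \cite{DWW} equals $406$. Theorem~\ref{thm:gen} with $S=\{3,4\}$ gives the following values.
\begin{center}
\begin{tabular}{l|ccccc}
degree $d$ & 1 & 2 & 4 & 9 & 29\\ \hline
exact for $R\le$ & 435 & 580 & 696 & 783 & 841\\
not exact for $R>$ & 450 & 581 & 696 & 783 & 841
\end{tabular}
\end{center}
No matrix representation of such a tensor has rank above $900$.

\subsection{From comparison back to computation}
An exact test also yields the decomposition itself.

\begin{corollary}
Fix $L$ and $\varepsilon>0$, and let $I_1$ and $I_2$ be sufficiently large. A generic decomposition \eqref{eq:decN} with
\[
R\le\min\{I_S,\ (1-\varepsilon)I_TI_1I_2\}
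\]
can be computed, with probability one, by linear algebra on matrices of polynomial size and one eigenvalue decomposition. In particular this holds for the CPD of a generic $I\times I\times I\times I$ tensor of rank $R\le(1-\varepsilon)I^2$.
\end{corollary}
\begin{proof}
Fix $d$ with $L/(L+d)<\varepsilon$. Then \eqref{eq:bound} holds for large $I_1$ and $I_2$. Conditions \eqref{eq:C1} and \eqref{eq:C2} form a linear system in $\cB$ of polynomial size. By Theorem~\ref{thm:gen}, its solutions are the linear combinations of the terms. A random solution has distinct coefficients $\lambda_r$. For the reshaped tensors, the eigenvectors of $\bB_{(1,2;3)}\bA_{(1,2;3)}^\dagger$ in $\col(\bA_{(1,2;3)})$ are then the vectorized matrices $\widehat\bE_r$, up to scaling. The vectors $\bc_r$ follow from a linear system.
\end{proof}

\section{Conclusion}
For rank-$1$ and ML rank-$(L,L,1)$ terms, comparison by column spaces needs only one factor matrix of full column rank. It then works for every decomposition that is unique over $\C$ and has a finite condition number. For generic terms, matrices of polynomial size cover a fraction $1-\varepsilon$ of this range. For even order, ordinary matrix representations already cover a constant fraction of $I^{N/2}$, and we have determined that constant.

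Some questions remain open. Outside statement 3 of Theorem~\ref{thm:gen}, the sufficient and the necessary bound may differ by lower-order terms, so the conjecture of \cite{TV} is not settled in full. We have not extended the lifted test to terms with different values of $L$ or with general cores. Theorem~\ref{thm:plain} gives no explicit lower bound on $I$. Finally, all results concern exact data, and the effect of noise has not been analyzed.

\end{document}
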